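# Maximally superintegrable systems with spin: no rotation invariance assumed, integrals of motion of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-dimensional Schrödinger–Pauli Hamiltonians for a particle of arbitrary spin with a dipole moment are considered. The external fields decrease at infinity and have convergent multipole expansions. No symmetry is imposed on them, and the order of the integrals of motion is not bounded. It is proved that exactly one family of nonzero curl-free dipole fields gives a maximally superintegrable system, namely Nikitin's spin 1/2 system with o(4) symmetry. The same system is the only one among arbitrary dipole fields decreasing like $1/r$, apart from fields of constant direction, for which the spin decouples. In particular, dipole coupling to a static electric or magnetic field of bounded sources never gives maximal superintegrability.

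## 1 Introduction

The hydrogen atom and the harmonic oscillator can be solved in closed form because they have hidden symmetries. Each has five independent integrals of motion, the largest number possible for three degrees of freedom. Such systems are called maximally superintegrable. The long search for them is reviewed in [1]. Here only systems with spin are discussed.

Spin-orbit interactions were studied in [2], and recently two interacting spins were treated in [3]. The three-dimensional lists obtained there concern rotationally invariant Hamiltonians and integrals of order at most two.

The other basic spin effect is the dipole, or Pauli, interaction. Its first superintegrable example is the planar model of Pron'ko and Stroganov [4]. Planar systems with first order integrals were classified in [5], and Lie symmetries in three dimensions in [6]. Nikitin [7] found a three-dimensional system with a spin-dependent Laplace–Runge–Lenz vector, and extended it to higher spins using multipole couplings [8].

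The closest earlier work is [9]. It classifies the rotationally invariant spin 1/2 systems with dipole interaction and second order integrals, and poses the problem of removing rotation invariance. Both restrictions are serious, since in the scalar theory many superintegrable systems have no rotation symmetry or need integrals of high order [1].

In the present paper both restrictions are removed, and the spin is arbitrary. The problem is solved for maximal superintegrability and for fields decreasing at infinity, provided the dipole field is either curl-free or of long range. Rotation invariance, the value $s=1/2$ and the order two of the integrals all come out as conclusions.

The determining equations are not solved order by order. Instead, we show that five integrals force certain scattering data to be the same for all straight lines. Several known ideas are used: the X-ray transform in high-energy scattering [10], Dollard's logarithmic phases [11], and monodromy obstructions to integrability [12] (see [13] for a quantum version). One step uses the first trace identity for the Zakharov–Shabat system [14].

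## 2 Schrödinger–Pauli equations with decreasing fields

We consider the Hamiltonians
$$H=-\Delta+V,\qquad V=F^0(x)+\mathbf S\cdot\mathbf F(x),\tag{1}$$
where $\mathbf S$ is the vector of Hermitian matrices of spin $s\ge\frac12$, with $[S_1,S_2]=iS_3$ and cyclically. Put $r=|x|$ and $n=x/r$.

Throughout, the real fields $F^0,\mathbf F$ are assumed to be analytic functions of $(1/r,n)\in[0,1/r_0)\times S^2$ vanishing at $1/r=0$. Thus for large $r$
$$V=\sum_{j\ge1}V_j,\qquad V_j=F^0_j+\mathbf S\cdot\mathbf F_j,\qquad V_1=\frac{A(n)}r,\tag{2}$$
where $V_j$ is homogeneous of degree $-j$. Nothing is assumed for $r\le r_0$. Static fields of bounded sources are of this form. We call $\mathbf F$ *long-range* if $\mathbf F_1\not\equiv0$.

Two Hamiltonians are *equivalent* if they differ by a translation and a constant rotation of $\mathbf F$. Such a rotation is a unitary change of the spin basis.

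**Definition.** An *integral of motion* is a differential operator of finite order, with smooth matrix coefficients in $r>r_0$, which commutes with $H$. The Hamiltonian is *maximally superintegrable* if it has five formally self-adjoint integrals whose principal symbols $K_1,\dots,K_5$ are scalar and functionally independent.

The lower order terms are arbitrary matrices. For $s=\frac12$, an integral with a traceless principal symbol can be included by passing to its square.

## 3 Determining equations

Operators are represented by their Weyl symbols, with the product
$$f\star g=fg+\tfrac1{2i}(\partial_pf\cdot\partial_xg-\partial_xf\cdot\partial_pg)+\cdots .$$
Its $k$-th correction contains $k$ derivatives in $x$ and $k$ in $p$. The symbol $q$ of an integral $Q$ satisfies the determining equation
$$2i\,p\cdot\partial_xq=[V,q]_\star .\tag{3}$$

### 3.1 Expansion at infinity

A *formal function* is a series $\sum_{j\ge j_0}f_j$. Here $f_j$ is a polynomial in $\log r$ whose coefficients are smooth on $\mathbb R^3\setminus0$ and homogeneous of degree $-j$.

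**Lemma 1.** *The principal symbol of an integral is a polynomial in $x$. Its other coefficients have termwise differentiable asymptotic expansions at infinity, which are formal functions.*

*Proof.* Write $q=q_0+\dots+q_m$ with $q_l$ of degree $m-l$ in $p$. Equation (3) gives $p\cdot\partial_xq_0=0$ and expresses $p\cdot\partial_xq_l$ through $V,q_0,\dots,q_{l-1}$.

The operator $p\cdot\partial_x$ is the Killing operator. All derivatives of order $k+1$ of a symmetric tensor of rank $k$ are constant linear combinations of derivatives of its image. So $q_0$ is a polynomial. If the gradient of a function has an expansion of the required form, so does the function, by integration along rays. Induction on $l$ completes the proof. ∎

Let $\mathcal A$ be the algebra of differential operators with formal coefficients which commute with $H$. It is closed under adjoints. Two operations on formal functions commute with $\partial_x$:

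* The derivation $\delta=\partial/\partial\log r$. It preserves $\mathcal A$ and lowers the order, because principal symbols are polynomials.
* The automorphism $\iota$ which sends $f(x)\log^hr$ to $(-1)^jf(-x)\log^hr$ for $f$ of degree $-j$. It amounts to changing the sign of $r$ at fixed $x$.

We put $V'=\iota V$ and $V^\pm=\frac12(V\pm V')$, and similarly for $F^0$ and $\mathbf F$. For example, $\iota(1/r)=-1/r$ and $\iota(x/r^2)=x/r^2$. If $Q\in\mathcal A$, then $\iota Q$ commutes with $-\Delta+V'$.

### 3.2 Symbols along straight lines

Write
$$p=\kappa\omega,\quad |\omega|=1,\qquad x=b+t\omega,\quad b\perp\omega,\qquad \epsilon=\frac1{2i\kappa}.$$
For $b\ne0$ put $e_1=b/|b|$, $e_2=\omega\times e_1$, and let $\partial_1,\partial_2$ be the $x$-derivatives in these directions.

A *term of degree $-j$* is a polynomial in $\log|b|$ whose coefficients are smooth matrix functions of $(x,\omega)$, $b\ne0$, homogeneous of degree $-j$ in $x$. We require that at each end $t\to\pm\infty$ it has an asymptotic expansion in $t^k\log^h|t|$, with integers $k,h$ bounded above. These expansions must be locally uniform in $(b,\omega)$ and termwise differentiable.

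Let $\mathcal F$ consist of formal sums of such terms over $j\ge j_0$. It contains the formal functions and is closed under products and derivatives. It is also closed under the regularized primitives $\int_{\pm\infty}^t$, fixed by the absence of a constant term in the expansion at the corresponding end. We put
$$\mathcal If=\int_{-\infty}^tf-\int_{+\infty}^tf .$$
For terms of degree $\le-2$ this is the ordinary integral over the line.

A *symbol* is a formal Laurent series in $\epsilon$ with coefficients in $\mathcal F$. Each $\partial_p$ produces a factor $\epsilon$, so the $\star$-product of symbols is defined. Coefficients of symbols are multiplied pointwise, and $[\ ,\ ]_+$ denotes the anticommutator. We use two rules.

* If $f,g$ have degree $\le0$, so has $f\star g$. Its degree zero part is the pointwise product of their degree zero parts, because every correction contains $\partial_x$.
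* With $\Sigma=\mathbf S\cdot\omega$ and $\Sigma_a=\mathbf S\cdot e_a$,
$$[\Sigma,g]_\star=[\Sigma,g]+\epsilon\sum_{a=1,2}[\Sigma_a,\partial_ag]_++O(\epsilon^2g).\tag{4}$$

Let $\mathcal L$ be the algebra of symbols independent of $t$, that is, of symbols commuting with $p^2$. The powers of $\epsilon$ are central in $\mathcal L$.

The *wave symbols* $W_\pm=1+O(\epsilon)$ are defined recursively by
$$\partial_tW_\pm=\epsilon\,(V\star W_\pm),\tag{5}$$
using the primitives $\int_{\pm\infty}^t$. They have degree $\le0$, and (5) means $H\star W_\pm=W_\pm\star p^2$. Hence
$$\rho_\pm(Q)=W_\pm^{-1}\star q\star W_\pm,\qquad T=W_+^{-1}\star W_-$$
belong to $\mathcal L$, and $\rho_+(Q)=T\star\rho_-(Q)\star T^{-1}$. The same objects for $V'$ are marked by a prime.

## 4 Classification results

The Hamiltonian found in [7] is
$$H_0=-\Delta+\mu\frac{\boldsymbol\sigma\cdot x}{r^2},\qquad s=\tfrac12,\quad\mu\ne0.\tag{6}$$
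It commutes with
$$\mathbf J=x\times p+\tfrac12\boldsymbol\sigma,\qquad \mathbf R=\tfrac12(p\times\mathbf J-\mathbf J\times p)+\frac\mu2\,x\,\frac{\boldsymbol\sigma\cdot x}{r^2}.$$
The principal symbols of $H_0,\mathbf J,\mathbf R$ are $p^2$, $x\times p$ and $p\times(x\times p)$. Five of these functions are independent, so $H_0$ is maximally superintegrable.

**Theorem 1.** *Let $\mathbf F\not\equiv0$ be curl-free. Then Hamiltonian (1) is maximally superintegrable if and only if*
$$s=\tfrac12,\qquad F^0=0,\qquad \mathbf F=\lambda\frac{x-c}{|x-c|^2}$$
*with a real constant $\lambda\neq0$ and a point $c\in\mathbb R^3$.*

For long-range fields no differential condition is needed.

**Theorem 2.** *Let $\mathbf F$ be long-range and let Hamiltonian (1) be maximally superintegrable. Then one of the following holds.*

*(a) $\mathbf F=f(x)e$ with a constant unit vector $e$. Then $H$ is the direct sum of the scalar Hamiltonians $-\Delta+F^0+\nu f$, $\nu=-s,\dots,s$.*

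*(b) $s=\frac12$ and $H$ is equivalent to $H_0$.*

Case (a) occurs, for instance, when $F^0$ and $f$ are multiples of $1/r$. Both theorems are proved in the Appendix, using the results of section 5.

The field in Theorem 1 has nonzero divergence. This gives the following consequence.

**Corollary.** *Let $\mathbf F\not\equiv0$ be a static electric or magnetic field outside its bounded sources, so that it is curl-free and divergence-free. Then (1) is not maximally superintegrable, whatever the spin, the potential $F^0$ and the order of the integrals.*

Thus in both classes every maximally superintegrable system with coupled spin has the dynamical symmetry o(4). It is also exactly solvable, with the levels $-\mu^2/(4N^2)$, $N=\frac32,\frac52,\dots$, found in [7].

## 5 Algebraic properties of integrals of motion

The lemmas of this section hold for any Hermitian matrix potential of the form (2).

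### 5.1 Integrals of motion at infinity

**Lemma 2.** *The maps $\rho_\pm$ respect adjoints. For every $Q\in\mathcal A$,*
$$[\pm\epsilon A(\pm\omega),\rho_\pm(Q)]_\star=\rho_\pm(\delta Q),\tag{7}$$
*and the symbol $M=T\star T'$ commutes with $\rho_+(Q)$.*

*Proof.* Let $\hat W_\pm$ be the expansion of $W_\pm$ at $t=\pm\infty$. Its coefficients are polynomials in $b$, because this is true for $V$. Since the degree is $\le0$, equation (5) gives
$$\hat W_\pm=\exp\big(\pm\epsilon A(\pm\omega)\log|t|\big)+\text{terms with negative powers of }t .$$
On such expansions $\delta$ acts as $\partial/\partial\log|t|$. This is a derivation of the $\star$-product, and it annihilates the expansion of $V$.

By (5), the products $\hat W_\pm^*\star\hat W_\pm$ and $\hat W_\pm^{-1}\star\delta\hat W_\pm$ do not depend on $t$. So they can be computed from the exponential term alone, and they equal $1$ and $\pm\epsilon A(\pm\omega)$. The first equality shows that $\rho_\pm$ respect adjoints.

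The symbol $\rho_\pm(Q)$ coincides with its own expansion $\hat W_\pm^{-1}\star\hat q\star\hat W_\pm$, which contains no $\log|t|$. Applying $\delta$ to it gives (7).

Let $f$ be a formal function. By Taylor's formula, the expansion of $\iota f$ at $t=\mp\infty$ is the same series in $t$ and $\log|t|$ as the expansion of $f$ at $t=\pm\infty$. Hence $\hat W'_\mp=\hat W_\pm$ and $\rho'_\mp(\iota Q)=\rho_\pm(Q)$. Therefore $\rho_-(Q)=T'\star\rho_+(Q)\star T'^{-1}$, which proves the last statement. ∎

One can think of $M$ as the monodromy along a line closed up through infinity.

Let $\mathcal C$ be the commutant of $\rho_+(\mathcal A)$ in $\mathcal L$. It is closed under adjoints and contains the $\star$-logarithm
$$L=\log M=2\epsilon\,\mathcal IV^++O(\epsilon^2).\tag{8}$$
Let $\mathcal B$ consist of zero and the leading coefficients, with respect to $\epsilon$, of elements of $\mathcal C$. Since $\epsilon^{\pm1}\in\mathcal C$, it is a $*$-algebra under pointwise multiplication.

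### 5.2 Consequences of maximal superintegrability

From now on $H$ is maximally superintegrable.

**Lemma 3.** *Every $B\in\mathcal B$ has a constant trace. If $B\ne0$, then $B=B^\infty+$ (terms of negative degree), where $B^\infty\neq0$ has degree zero and contains no logarithms. In particular, an element of $\mathcal B$ of negative degree is zero.*

*Proof.* Let $X=B+O(\epsilon)\in\mathcal C$. For one of the five integrals write $\rho_+(Q_i)=K_i+\Lambda_i+\cdots$, in decreasing powers of $\kappa$. Since $K_i$ is scalar, the first nontrivial order of $[\rho_+(Q_i),X]_\star=0$ reads
$$-i\{K_i,B\}+[\Lambda_i,B]=0,$$
where $\{\ ,\ \}$ is the Poisson bracket. Hence $\{K_i,\operatorname{tr}B\}=0$.

The Hamiltonian vector fields of $K_1,\dots,K_5$ are polynomial. They are tangent to the five-dimensional manifold $|p|=1$ and generically independent on it. Let $Y$ be one of the fields $\partial_{x_a}$ or $p_a\partial_{p_b}-p_b\partial_{p_a}$. By Cramer's rule, $D\cdot Y(\operatorname{tr}B)=0$ for a polynomial $D$ not identically zero on $|p|=1$. The top degree part of $D$ is nonzero on a dense set, so $Y(\operatorname{tr}B)=0$. Thus $\operatorname{tr}B$ is constant.

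Apply this to $B^*B$. Its top term, ordered by degree and then by the power of the logarithm, is the square of the top term of $B$ and has nonzero trace. This gives the remaining statements. ∎

It follows that evaluation of $B^\infty$ at any fixed line is an injective $*$-homomorphism. So $\mathcal B$ is a finite-dimensional semisimple algebra, and its elements have constant characteristic polynomials.

**Lemma 4.** *The eigenvalues of $A(n)$ do not depend on $n$. The symbols $A(\omega)$ and $T\star A(-\omega)\star T^{-1}$ belong to $\mathcal C$.*

*Proof.* Let $A^e,A^o$ be the even and odd parts of $A(\omega)$. By (7),
$$A(\omega)+T\star A(-\omega)\star T^{-1}\in\mathcal C,\tag{9}$$
so $A^e\in\mathcal B$. By (8), $\Phi=\mathcal I(A^o(n)/r)$ is the degree zero part of an element of $\mathcal B$.

Also by (7), commutation with $A(\omega)$ preserves $\mathcal C$, so it is a derivation of $\mathcal B$. Derivations of a semisimple algebra are inner. Hence there is a Hermitian $B\in\mathcal B$ such that $A(\omega)-B$ commutes with $\mathcal B$. Put
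$$U=A(\omega)-B^\infty,\qquad Z=B^\infty-A^e-\frac i\pi\Phi,\qquad G=Z+U=A^o-\frac i\pi\Phi .$$
The matrix $Z$ has constant eigenvalues, and $U$ is Hermitian and commutes with $Z$. So the imaginary parts of the eigenvalues of $G$ lie in a fixed finite set $\Gamma$.

Parametrize a great circle by $n(\theta)$, and take $\omega=n(\theta_0)$, $e_1=n(\theta_0+\pi/2)$. Along the line,
$$n=n(\theta_0+\phi),\qquad t=|b|\cot\phi,\qquad dt/r=-d\phi/\sin\phi,\qquad0<\phi<\pi.\tag{10}$$
For odd $k$ the principal value of $\int_0^\pi e^{ik\phi}d\phi/\sin\phi$ is $i\pi\operatorname{sgn}k$. If $A^o=\sum A_ke^{ik\theta}$, this gives $G=2\sum_{k>0}A_k\zeta^k$ with $\zeta=e^{i\theta_0}$. Thus $G$ extends holomorphically to the unit disc, with $G(0)=0$.

Suppose $\operatorname{Im}\xi\notin\Gamma$. For every real $\tau$, the function $\det(G(\zeta)-\xi-\tau)$ has no zeros on the unit circle. Its number of zeros in the disc is therefore independent of $\tau$, and it is zero for large $\tau$. Hence all eigenvalues of $G(\zeta)$ in the disc have imaginary parts in $\Gamma$. By the open mapping theorem they are constant, and so they are zero.

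Thus $G$ is nilpotent and $Z=-U+G$ is the Jordan decomposition of $Z$. So $U$ is a polynomial in $Z$ with constant coefficients. Then $A(\omega)=B^\infty+U$ is the degree zero part of an element of $\mathcal B$, and its eigenvalues are constant.

Consequently $A(\omega)$ satisfies a polynomial equation with simple roots, and $\star$-commutation with it is a diagonalizable operation. By (7), a power of this operation annihilates $\rho_+(Q)$, since $\delta$ lowers the order. Hence $A(\omega)\in\mathcal C$, and (9) gives the last statement. ∎

**Lemma 5.** *Let $P(\omega)\in\mathcal C$ be a projector of rank one and let $X\in\mathcal C$. Then $P\star X\star P=\gamma(\epsilon)P$, where the series $\gamma$ has constant coefficients.*

*Proof.* The leading coefficient $B$ of $P\star X\star P$ satisfies $B=PBP=(\operatorname{tr}B)P$, and $\operatorname{tr}B$ is constant. Subtract the corresponding multiple of $P$ and repeat. ∎

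## 6 Discussion

For curl-free dipole fields of the form (2), the maximally superintegrable Hamiltonians (1) have been classified completely. This class contains all rotationally invariant fields of that form, and all electrostatic and magnetostatic fields outside bounded sources. Abandoning rotation invariance, raising the order of the integrals and raising the spin produce no new system. There is no conflict with the higher spin systems of [8], whose potentials are not linear in $\mathbf S$.

The limits of the result should be stated clearly.

* If $\mathbf F=O(r^{-2})$, we treat only the case where its leading term is curl-free.
* Case (a) of Theorem 2, like the case $\mathbf F=0$, is a problem about scalar potentials and is not solved here.
* Growing fields, singularities extending to infinity, spin-orbit terms and non-maximal superintegrability are not covered.

Section 5 applies to arbitrary Hermitian matrix potentials. It is natural to ask whether it leads to a similar uniqueness theorem for the multipole systems of [8].

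## Appendix. Solution of the determining equations

Let (1) be maximally superintegrable. By Lemma 4,
$$A(n)=a_0+\lambda\,\mathbf S\cdot m(n),\qquad |m|=1,$$
with constants $a_0$ and $\lambda$. The field is long-range exactly when $\lambda\ne0$.

### A.1 Two facts about line integrals

**Lemma 6.** *Let $f$ be smooth on $\mathbb R^3\setminus0$ and homogeneous of degree $\le-2$, and let $e\neq0$. If $\mathcal If=0$ on all lines orthogonal to $e$ which miss the origin, then $f=0$.*

*Proof.* On a plane $e\cdot x=\text{const}\neq0$, the tangential derivatives of $f$ are integrable and have zero Radon transform. The Radon transform is injective on $L^1(\mathbb R^2)$ by the projection-slice theorem [15]. So $f$ is constant on the plane, hence zero. ∎

Next, modulo $\epsilon^3$ all products in (5) and in the definitions of $T$ and $L$ are pointwise. To this order,
$$T=\lim_{t_\pm\to\pm\infty}e^{-\epsilon A(\omega)\log t_+}\,\mathcal U(t_+,t_-)\,e^{-\epsilon A(-\omega)\log|t_-|},$$
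where $\mathcal U$ is the propagator of $\partial_t\psi=\epsilon V\psi$. The second order Magnus formula gives
$$\log T=\epsilon\,\mathcal IV+\tfrac i2\epsilon^2\,\mathbf S\cdot\mathbf C+O(\epsilon^3),\tag{11}$$
where $\mathbf C$ depends only on $\mathbf F$. If $\mathbf F_1=0$, then
$$\mathbf C=\iint_{t_1>t_2}\mathbf F(t_1)\times\mathbf F(t_2)\,dt_1dt_2.\tag{12}$$

If $\mathbf F_1=\lambda x/r^2$, the spin parts of $A(\pm\omega)$ are multiples of $\Sigma$. The two end factors then contribute to $\mathbf C$ only vectors orthogonal to $\omega$. So (12) remains valid for the component $\omega\cdot\mathbf C$, for which the integral converges.

### A.2 Short-range fields

Let $\lambda=0$, and suppose the first nonzero term $\mathbf F_j$, $j\ge2$, is curl-free. We show that this is impossible.

Since $V_1^+=0$, the coefficient $2\mathcal IV^+$ in (8) has negative degree. By Lemmas 3 and 6, $V^+=0$, that is, $V'=-V$. Now (11) gives
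$$L=i\epsilon^2\,\mathbf S\cdot\mathbf C+O(\epsilon^3).$$
This coefficient also has negative degree, so $\mathbf C=0$.

Write $\mathbf F_j=\nabla f$ with $f$ homogeneous of degree $1-j$. Then $\omega\cdot\mathbf F_j=\partial_tf$, and the top degree part of $e_2\cdot\mathbf C$ is
$$\iint_{t_1>t_2}\big(\partial_tf(t_1)\,\partial_1f(t_2)-\partial_1f(t_1)\,\partial_tf(t_2)\big)
=-\partial_1\,\mathcal I(f^2)=\frac{2j-3}{|b|}\int f^2\,dt .$$
It vanishes on all lines only if $f=0$, a contradiction.

### A.3 The direction of a long-range field

Let $\lambda\neq0$. We prove that *either $m$ is constant, or $m(n)=On$ with an orthogonal matrix $O$.*

**Transition probabilities.** Let $P(\omega)$ be the projector onto the eigenvalue $s$ of $\mathbf S\cdot m(\omega)$. By Lemma 4, both $P(\omega)$ and $T\star P(-\omega)\star T^{-1}$ lie in $\mathcal C$. Apply Lemma 5 and take degree zero parts. It follows that
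$$\operatorname{tr}\big(P(\omega)\,T^\infty P(-\omega)\,(T^\infty)^{-1}\big)=\gamma(\epsilon)\tag{13}$$
is the same for all lines. Here $T^\infty$ is the Taylor series in $\epsilon$ of the connection matrix of $\partial_t\psi=\epsilon V_1\psi$, normalized as in A.1.

Put $t=|b|\sinh u$ and $z=\epsilon\lambda/2$. Up to a scalar factor, this equation is the spin $s$ representation of
$$\partial_u\psi=z\,\boldsymbol\sigma\cdot m(n(u))\,\psi,\qquad n(u)=\omega\tanh u+e_1\operatorname{sech}u.\tag{14}$$
Let $v_\pm$ be unit vectors with $\boldsymbol\sigma\cdot m(\pm\omega)v_\pm=\mp v_\pm$. Let $\psi_\pm$ be the Frobenius solutions of (14) in the variables $e^{\mp u}$ with leading terms $e^{\mp zu}v_\pm$. Their Wronskian
$$a(z)=\det(\psi_+,\psi_-)$$
is meromorphic in $z$, with poles only at $z=-\frac12,-1,\dots$. Up to a constant phase it depends continuously on the half circle $(\omega,e_1)$.

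For imaginary $z$ the evolution (14) is unitary, and the left side of (13) is $|a(z)|^{4s}$. Hence the meromorphic function
$$g(z)=a(z)\,\overline{a(-\bar z)}$$
is the same for all half circles.

**The trace identity.** Use a frame of eigenvectors of $\boldsymbol\sigma\cdot m$ transported parallel to itself. Then (14) becomes the Zakharov–Shabat system
$$\partial_u\alpha=z\alpha+\eta\beta,\qquad \partial_u\beta=-z\beta-\bar\eta\alpha,\qquad |\eta|=\tfrac12|\partial_um|,$$
with $\eta$ exponentially decreasing together with its derivatives. Up to a constant phase, $a$ is its Jost coefficient. This coefficient has the standard asymptotics $1-\frac1{2z}\int|\eta|^2du+O(z^{-2})$ as $z\to\infty$ in $\operatorname{Re}z\ge0$ [14, Part I, Ch. I]. Therefore
$$a(z)=e^{i\varphi}\Big(1-\frac E{8z}+O(z^{-2})\Big),\qquad E=\int|\partial_um|^2du.\tag{15}$$
In particular $g\not\equiv0$.

The zeros of $a$ in $\operatorname{Re}z>-\frac12$ lie in the fixed discrete set $\{g=0\}\cup\{\frac12,1,\dots\}$. The half circles form a connected manifold. By Rouché's theorem, these zeros and their multiplicities are the same for all of them.

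Consider the ratio of the functions $a$ for two half circles. It is holomorphic and has no zeros in $\operatorname{Re}z\ge0$. It has modulus one on the imaginary axis and at infinity. The maximum principle, applied to the ratio and to its inverse, shows that it is constant. By (15), $E$ is the same for all half circles.

In the notation (10), with a dot denoting $d/d\theta$,
$$E=\int_0^\pi|\dot m(\theta_0+\phi)|^2\sin\phi\,d\phi .$$
Applying $d^2/d\theta_0^2+1$ gives, on every great circle,
$$|\dot m(\theta_0)|^2+|\dot m(\theta_0+\pi)|^2=E.\tag{16}$$

**Parity.** The quantity $g(0)=\frac12(1+m(\omega)\cdot m(-\omega))$ is constant. So the even and odd parts $m^e,m^o$ of $m$ have constant lengths, and they are orthogonal.

Suppose $m^o\ne0$. The odd map $m^o/|m^o|:S^2\to S^2$ has odd degree by Borsuk's theorem. The pullback of the tangent bundle of $S^2$ by this map has nonzero Euler number. Its section $m^e$ must vanish somewhere, and hence everywhere. Thus $m$ is either even or odd.

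In both cases (16) says that $dm$ multiplies all lengths by $\sqrt{E/2}$. If $E=0$, then $m$ is constant. Otherwise $m$ is a covering of $S^2$, hence a diffeomorphism. Comparing areas gives $E=2$, so $m$ is an isometry, as claimed.

### A.4 Constant direction

Let $m=e$ be constant. By Lemma 4, the symbol $T\star(\mathbf S\cdot e)\star T^{-1}-\mathbf S\cdot e$ lies in $\mathcal C$. Its coefficient of $\epsilon$ is $i\,\mathbf S\cdot\mathcal I(\mathbf F\times e)$, which has negative degree. By Lemmas 3 and 6, $\mathbf F\times e=0$. This is case (a) of Theorem 2.

### A.5 Radial direction

Let $m(n)=On$. After a constant rotation of $\mathbf F$, and possibly a change of the sign of $\lambda$, we have $\mathbf F_1=\lambda x/r^2$. Thus $\mathcal I\mathbf F_1=\pi\lambda e_1$. By Lemma 4, $\mathcal C$ contains $\Sigma$ and
$$Y=T\star\Sigma\star T^{-1}-\Sigma=\epsilon\,[\mathcal IV,\Sigma]+O(\epsilon^2).$$

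#### A.5.1 First order conditions

The algebra $\mathcal B$ contains $\Sigma$, $\mathcal IV^+$ and $[\mathcal IV,\Sigma]$. Hence it contains
$$[\mathcal IV^-,\Sigma]=i\,\mathbf S\cdot(\mathcal I\mathbf F^-\times\omega),$$
which has negative degree and must vanish. So $\mathcal I(e\cdot\mathbf F^-)=0$ on all lines orthogonal to any vector $e$. Lemma 6 gives $\mathbf F^-=0$.

The trace of $\mathcal IV^+$ is constant and has negative degree. So $(F^0)^+=0$, and
$$V'=-F^0+\mathbf S\cdot\mathbf F .$$

Put $\boldsymbol\chi=\mathcal I\mathbf F$. The traces of $\Sigma\,\mathcal IV^+$ and $(\mathcal IV^+)^2$ are constant, so
$$\omega\cdot\boldsymbol\chi=0,\qquad|\boldsymbol\chi|^2=\pi^2\lambda^2.\tag{17}$$
Differentiate the first equation in a direction $v\perp\omega$. This shows that $(\omega\times v)\cdot\operatorname{curl}\mathbf F$ has zero integral along the line. By Lemma 6, every $\mathbf F_j$ is curl-free.

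Finally, (11) gives
$$L=2\epsilon\,\mathbf S\cdot\boldsymbol\chi+i\epsilon^2\,\mathbf S\cdot\mathbf C+O(\epsilon^3).\tag{18}$$

#### A.5.2 The value of the spin

Consider $X=[\Sigma,[\Sigma,L]_\star]_\star-L\in\mathcal C$. For any vector $v$,
$$[\Sigma,[\Sigma,\mathbf S\cdot v]]=\mathbf S\cdot v-(\omega\cdot v)\Sigma .$$
So (4), (17) and (18) give
$$X=\epsilon^2\big(-i(\omega\cdot\mathbf C)\Sigma+2\Theta\big)+O(\epsilon^3),$$
$$\Theta=\sum_{a=1,2}\Big(\big[\Sigma,[\Sigma_a,\mathbf S\cdot\partial_a\boldsymbol\chi]_+\big]+\big[\Sigma_a,[\Sigma,\mathbf S\cdot\partial_a\boldsymbol\chi]\big]_+\Big).$$

The matrix $\Theta$ has negative degree. So has $\omega\cdot\mathbf C$, because the part of $\mathbf F_1$ orthogonal to $\omega$ is parallel to $e_1$ along the whole line. By Lemma 3 the coefficient of $\epsilon^2$ vanishes. Since $\operatorname{tr}(S_a[S_b,S_c]_+)=0$, we have $\operatorname{tr}(\Sigma\Theta)=0$. Therefore
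$$\omega\cdot\mathbf C=0,\qquad\Theta=0.\tag{19}$$

The degree zero part of $\boldsymbol\chi$ is $\pi\lambda e_1$, and $\partial_1e_1=0$, $\partial_2e_1=e_2/|b|$. Using $[\Sigma,\Sigma_2]=-i\Sigma_1$, the part of $\Theta$ of degree $-1$ is
$$\frac{\pi\lambda}{|b|}\Big([\Sigma,2\Sigma_2^2]+\big[\Sigma_2,[\Sigma,\Sigma_2]\big]_+\Big)=-\frac{3i\pi\lambda}{|b|}\,[\Sigma_1,\Sigma_2]_+ .$$
This anticommutator vanishes only for $s=\frac12$. Hence $s=\frac12$.

#### A.5.3 The dipole field

Fix a great circle with normal $e_2$, and put $w(\theta)=e_2\cdot\mathbf F_2(n(\theta))$. This function has period $\pi$, because $\mathbf F_2=\mathbf F_2^+$ is even. By (10) and (12), the part of $\omega\cdot\mathbf C$ of degree $-1$ is
$$\frac\lambda{|b|}\int_0^\pi(2\phi-\pi)\,w(\theta_0+\phi)\,d\phi .$$
By (19) it vanishes for all $\theta_0$. Differentiating in $\theta_0$ gives $\pi w(\theta_0)=\int_0^\pi w\,d\theta$, so $w$ is constant.

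Thus, for $v\perp n$, the number $v\cdot\mathbf F_2(n)$ depends only on $v$. As a function of $v$ it is linear on every plane, and hence linear on $\mathbb R^3$.

Moving the origin to a point $c$ adds $\lambda(c-2(c\cdot n)n)/r^2$ to $\mathbf F_2$. We can therefore choose the origin so that $\mathbf F_2=h(n)\,n/r^2$. All the previous conclusions apply to the translated Hamiltonian. Since $\mathbf F_2$ is curl-free, $h$ is constant. Since $\mathbf F_2$ is even, $h=0$.

Suppose $\mathbf F_j$, $j\ge3$, is the first nonzero term after $\mathbf F_1$. Write $\mathbf F_j=\nabla f$ with $f$ of degree $1-j$. The second equation (17) gives
$$0=e_1\cdot\mathcal I\mathbf F_j=\frac{2-j}{|b|}\,\mathcal If .$$
By Lemma 6, $f=0$, a contradiction. Hence $\mathbf F=\lambda x/r^2$.

#### A.5.4 The scalar potential

Let $T_0,Y_0,L_0$ be the symbols corresponding to $F^0=0$, that is, to $H_0$ with $\mu=\lambda/2$. Put $\chi^0=\mathcal IF^0$. By (11), $T=e^{\epsilon\chi^0}\star T_0+O(\epsilon^3)$. Then (4) and (18) give
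$$Y=Y_0-2\epsilon^2\,\mathbf S\cdot\nabla\chi^0+O(\epsilon^3),\qquad L=L_0+O(\epsilon^3).$$

Consider $Z=Y\star L+L\star Y\in\mathcal C$, and the same symbol $Z_0$ for $H_0$. The leading coefficients of $Y$ and $L$ are multiples of $\Sigma_2$ and $\Sigma_1$, which anticommute. So $Z$ and $Z_0$ are $O(\epsilon^3)$.

Using $[\mathbf S\cdot v,\mathbf S\cdot v']_+=\frac12v\cdot v'$ and $L=2\pi\lambda\epsilon\Sigma_1+O(\epsilon^2)$, we obtain
$$Z-Z_0=-2\pi\lambda\,\epsilon^3\,\partial_1\chi^0+O(\epsilon^4).$$
Both $H$ and $H_0$ are maximally superintegrable. By Lemma 3, the coefficients of $\epsilon^3$ in $Z$ and $Z_0$ have constant traces. Hence
$$\partial_1\chi^0=\frac1{|b|}\Big(-2a_0+\sum_{j\ge2}(1-j)\,\mathcal IF^0_j\Big)$$
is constant. It has negative degree, so it is zero. Thus $a_0=0$, and $F^0_j=0$ for $j\ge2$ by Lemma 6.

The series (2) converges, so $H=H_0$. This completes the proof of Theorem 2. ∎

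### A.6 Proof of Theorem 1

Sufficiency was shown in section 4. Conversely, let $\mathbf F\not\equiv0$ be curl-free. By A.2 it is long-range, so Theorem 2 applies.

A curl-free field $f(x)e$ depends only on $e\cdot x$, and so cannot decrease at infinity unless it is zero. This excludes case (a). Hence $s=\frac12$, $F^0=0$ and $\mathbf F=\lambda O(x-c)/|x-c|^2$ with $O$ orthogonal.

For a curl-free field $\mathbf F_1$ homogeneous of degree $-1$, the function $x\cdot\mathbf F_1$ is constant. Therefore $O=\beta I+N$ with $N$ skew-symmetric. Orthogonality gives $N^2=(\beta^2-1)I$. A skew-symmetric $3\times3$ matrix is singular, so $N=0$ and $O=\pm I$. ∎
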